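\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fdiv}{\mathsf{div}}
\newcommand{\Eq}{\mathsf{E}}
\newcommand{\PFnS}{\mathsf{PFnS}}
\newcommand{\PSyNF}{\mathsf{PSyNF}}
\newcommand{\ckt}{\mathcal{C}}

\title{Presburger Functional Synthesis: Short Proofs via Least Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Functional synthesis turns a logical relation between inputs and outputs into a
function that picks a valid output whenever there is one. For quantifier-free
Presburger arithmetic, Akshay, Balasubramanian, Chakraborty and Zetzsche
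(KR 2025) proved that a circuit for such a function can be built in exponential
time, and that exponential size is necessary. We give a simpler, self-contained
proof of both bounds. The upper bound comes from one application of the
pigeonhole principle to a least solution. It needs no disjunctive normal form,
no quantifier elimination and no theory of polyhedra. The lower bound comes from
running the circuit along a single arithmetic progression. Least solutions also
give a short proof of their polynomial-time synthesis theorem for the normal
form $\PSyNF$, with a list of test points in place of sorting networks.
\end{abstract}

\section{Introduction}\label{sec:intro}

It is often easier to say which outputs of a program are acceptable than to say
how to compute one. Functional synthesis aims to take the second step
automatically. It starts from a formula relating inputs to outputs and produces
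a \emph{Skolem function}, which returns an acceptable output on every input that
has one. The basic questions are how large a description of this function must
be, and how quickly one can be found.

For Boolean formulas, the known superpolynomial lower bounds depend on
complexity-theoretic assumptions~\cite{ACGKS}. For linear integer arithmetic,
synthesis procedures were developed by Kuncak et al.~\cite{KMPS}. Akshay,
Balasubramanian, Chakraborty and Zetzsche~\cite{ABCZ} then determined the
complexity of \emph{Presburger functional synthesis} ($\PFnS$), in which the
function is to be given as an arithmetic circuit. Exponential time suffices, and
exponential size is unconditionally necessary. They also introduced a normal
form, $\PSyNF$, for which polynomial time suffices. The purpose of this paper is
to prove these results by elementary means.

A small example shows the idea. An order of $x$ items is to be packed into $y_1$
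crates of capacity $6$ and $y_2$ crates of capacity $10$, with at most one place
left empty:
\[
  y_1\ge 0\;\wedge\; y_2\ge 0\;\wedge\; x\le 6y_1+10y_2\le x+1 .
\]
Five small crates can be exchanged for three large ones, so a solution with
least $y_1$ has $y_1\le 4$. At that solution two independent terms take small
values, however large $x$ is: $s_1=y_1$ lies in $[0,4]$, and
$s_2=6y_1+10y_2-x$ lies in $\{0,1\}$. These values determine the solution, since
$y_2=(x+s_2-6s_1)/10$. A circuit can therefore try ten candidates and return one
that works. We show that every specification can be treated in this way, with
the exchange supplied by the pigeonhole principle.

\medskip\noindent\textbf{Our contributions.}
The three theorems below are due to~\cite{ABCZ}. We contribute new proofs, which
use no result of that paper or of the literature on Presburger arithmetic or
integer programming.
\begin{enumerate}
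\item \emph{The exponential upper bound} (Theorem~\ref{thm:upper}). The original
  proof removes modulo constraints, passes to disjunctive normal form, and
  applies a theorem of Haase et al.~\cite{HKMMZ} on parametric integer
  programming. We replace these three steps, including the proof of the cited
  theorem, by one exchange argument that applies to the formula as it is given
  (Proposition~\ref{prop:small}).
\item \emph{The exponential lower bound} (Theorem~\ref{thm:lower}). The original
  proof describes the function of every gate on all residue classes and
  intervals, and imports formulas of doubly exponential period
  from~\cite{HKMMZ}. We follow one arithmetic progression, on which every gate
  is eventually affine, and treat an explicit formula directly.
\item \emph{Polynomial-time synthesis for $\PSyNF$} (Theorem~\ref{thm:nf}). The
  original proof computes all solutions as a union of intervals, which it merges
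  and sorts inside the circuit. We locate only a least solution, which lies in
  an explicit list of quadratic length.
\end{enumerate}

\noindent\emph{Structure.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:problem} defines the
problem and reduces it to listing candidates. Section~\ref{sec:general} proves
the main result, namely the two exponential bounds. Section~\ref{sec:nf} treats
the normal form, and Section~\ref{sec:conclusion} concludes.

\medskip\noindent\emph{Related Work.}
The plan of testing candidates inside the circuit, the use of divisors to bound
its size from below, and the variable-by-variable treatment of $\PSyNF$ all come
from~\cite{ABCZ}. Circuits of this kind go back to Ibarra and
Leininger~\cite{IL}. Recently, Finkel and Leroux~\cite{FL} gave a short proof
that Presburger functions are piecewise linear. It starts from a semilinear
representation and does not bound the result in terms of a formula.

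The closest relatives of Proposition~\ref{prop:small} are the two singly
exponential procedures for eliminating a block of existential quantifiers. Haase
et al.~\cite[Prop.~4.1]{HKMMZ} show that a solvable system
$A\bar y\le\bar b$ has an integral solution that is an affine function of
$\bar b$ with small coefficients. Their proof uses minimal faces of polyhedra,
integral generators of cones, and proximity between rational and integral
solutions in the manner of~\cite{CGST}. Chistikov, Mansutti and
Starchak~\cite{CMS}, developing an observation of Weispfenning~\cite{Wei},
eliminate one variable at a time. They guess a constraint and a bounded slack at
each step, and control the coefficients by Bareiss' method. So the idea that
small slacks determine a solution is already present in their work. We obtain
all the slacks at once, with no intermediate systems to analyse.

Our tools are classical. The exchange is an integer version of the textbook
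argument that the tight constraints at a vertex have full rank. Related
arguments give small~\cite{BT,Pap} and sparse~\cite{ADEOW} solutions of integer
programs. The pigeonhole step is Siegel's lemma~\cite{Sie}, and the test points
of Section~\ref{sec:nf} are a variant of Cooper's~\cite{Coo}. The lower bound
uses bounded multiplication to force a large period, as
in~\cite[Sec.~6]{HKMMZ}, and the Gelfond--Schnirelman integral estimate for
least common multiples (see Nair~\cite{Nair}). We prove each of these facts in
the form we need.

\section{Preliminaries}\label{sec:prelim}

Variables range over $\Z$. A \emph{term} is an affine expression with integer
coefficients. An \emph{atom} is an inequality $L\ge 0$ or a modulo constraint
$L\equiv r\pmod M$ or $L\not\equiv r\pmod M$, where $L$ is a term and
$0\le r<M$. A \emph{formula} is a tree with atoms at the leaves and $\wedge$ or
$\vee$ at the inner nodes. Every quantifier-free Presburger formula takes this
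form once its negations are pushed to the leaves, which takes linear time. We
use $=$ and $<$ as abbreviations.

The size $|\varphi|$ of a formula counts its nodes, its variables and the bits
of its constants, which are written in binary. We write $[a,b]$ for the set of
integers from $a$ to $b$, and $\|\bar a\|_1$ for the sum of the absolute values
of the entries of $\bar a$.

\section{Presburger Functional Synthesis}\label{sec:problem}

Let $\varphi(\bar x,\bar y)$ be a formula with inputs $\bar x=(x_1,\dots,x_n)$
and outputs $\bar y=(y_1,\dots,y_m)$, where $m\ge1$. A \emph{solution} for
$\bar u\in\Z^n$ is a vector $\bar v\in\Z^m$ such that $\varphi(\bar u,\bar v)$
holds.

\begin{definition}
A map $f\colon\Z^n\to\Z^m$ is a \emph{Skolem function} for $\varphi$ if
$f(\bar u)$ is a solution for every $\bar u$ that has a solution.
\end{definition}

\paragraph{Presburger circuits}
As in~\cite{ABCZ}, a \emph{circuit} is an acyclic network with input gates,
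designated output gates, and four kinds of operation:
\begin{enumerate}
\item affine functions with integer coefficients;
\item the maximum of two integers;
\item the test $\Eq(a,b)$, which equals $b$ if $a=0$ and equals $0$ otherwise;
\item $\fdiv_q(a)=\lfloor a/q\rfloor$ for a constant $q\ge1$, the
  \emph{divisor} of the gate.
\end{enumerate}
Its size counts gates, wires and the bits of its constants. A \emph{Skolem
circuit} for $\varphi$ is a circuit that computes a Skolem function for
$\varphi$. The problem $\PFnS$ is to construct one, given $\varphi$.

\paragraph{Choosing among candidates}
A nonempty list of circuits $g_1,\dots,g_k\colon\Z^n\to\Z^m$ \emph{covers}
$\varphi$ if, for every $\bar u$ that has a solution, at least one $g_j(\bar u)$
is a solution. We call the $g_j$ \emph{candidates}.

\begin{lemma}\label{lem:select}
From $\varphi$ and a list of $k$ candidates covering it, one can construct a
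Skolem circuit for $\varphi$ in polynomial time. The construction adds
$O(|\varphi|\log k)$ to the depth, and its new constants have $O(|\varphi|)$
bits.
\end{lemma}

\begin{proof}
For each subformula $\psi$ we build a circuit $e_\psi(\bar x,\bar y)\ge0$ that
vanishes exactly where $\psi$ holds:
\begin{gather*}
  e_{L\ge0}=\max(-L,0),\qquad
  e_{L\equiv r}=L-r-M\fdiv_M(L-r),\qquad
  e_{L\not\equiv r}=\Eq(e_{L\equiv r},1),\\
  e_{\psi\wedge\chi}=e_\psi+e_\chi,\qquad
  e_{\psi\vee\chi}=-\max(-e_\psi,-e_\chi).
\end{gather*}
Two candidates $g,g'$ can now be merged into
$g'+\Eq\bigl(e_\varphi(\bar x,g),\,g-g'\bigr)$, read coordinatewise. This equals
$g$ if $g$ is a solution and $g'$ otherwise, so it is a solution whenever either
of them is. Merge all candidates along a balanced binary tree. This takes $k-1$
merges, each using one copy of $e_\varphi$ and $O(m)$ further gates.
\end{proof}

\section{Synthesis for General Formulas}\label{sec:general}

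This section proves the main result of~\cite{ABCZ}: the cost of $\PFnS$ is
exponential.

\paragraph{The upper bound}
We include the bounds on depth and constants that accompany the theorem
in~\cite{ABCZ}.

\begin{theorem}\label{thm:upper}
Every formula $\varphi(\bar x,\bar y)$ has a Skolem circuit, and one can be
constructed in time $2^{O(|\varphi|^2)}$. Its depth and the bit length of each
of its constants are polynomial in $|\varphi|$.
\end{theorem}

Let $L_1,\dots,L_\ell$ list the left-hand sides of the inequalities in
$\varphi$, together with the $m$ terms $y_1,\dots,y_m$. Write
$L_i=\bar a_i\cdot\bar y+t_i(\bar x)$ with $\bar a_i\in\Z^m$. Let $M$ be the
product of the moduli in $\varphi$ (so $M=1$ if there are none), and put
\[
  H=\prod_{i=1}^{\ell}\bigl(1+\|\bar a_i\|_1\bigr),\qquad K=MH^2 .
\]
The numbers $\ell$, $m$ and $\log K$ are all $O(|\varphi|)$, because
$1+\|\bar a_i\|_1\le\prod_j(1+|a_{ij}|)$. The key fact is that $m$ independent
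terms can be made small simultaneously, with a bound that does not depend on the
input.

\begin{proposition}\label{prop:small}
If $\bar u$ has a solution, then it has a solution $\bar v$ for which the
vectors $\bar a_i$ with $|L_i(\bar u,\bar v)|\le K$ span $\Q^m$.
\end{proposition}

\begin{proof}
Choose a solution $\bar v$ for which $(|v_1|,\dots,|v_m|)$ is lexicographically
least. Call $L_i$ \emph{small} if $|L_i(\bar u,\bar v)|\le K$. Suppose that the
vectors $\bar a_i$ of the small terms span a proper subspace, and let
$(\bar a_i)_{i\in J}$ be a basis of it. Thus $|J|\le m-1$.

As $\bar w$ ranges over the $(H+1)^m$ points of $[0,H]^m$, the integer
$\bar a_i\cdot\bar w$ takes at most
$\|\bar a_i\|_1H+1\le(1+\|\bar a_i\|_1)(H+1)$ values. So the tuple
$(\bar a_i\cdot\bar w)_{i\in J}$ takes at most $H(H+1)^{m-1}$ values, and two
points give the same tuple. Their difference is a nonzero
$\bar z\in[-H,H]^m$ with $\bar a_i\cdot\bar z=0$ for every small $L_i$.

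Now replace $\bar v$ by $\bar v+M\bar z$ or by $\bar v-M\bar z$. The modulo
constraints are unaffected, and the small terms keep their values. Every other
$L_i$ changes by at most $M\|\bar a_i\|_1H\le K$, so it keeps its sign. Hence no
atom changes its truth value, and both vectors are solutions.

Let $z_j$ be the first nonzero entry of $\bar z$. The term $y_j$ changes, so it
is not small, and $|v_j|>K\ge M|z_j|>0$. One of the two new solutions therefore
has a $j$th entry of smaller absolute value than $v_j$, and both agree with
$\bar v$ in all earlier entries. This contradicts the choice of $\bar v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take any set $I$ of $m$ indices such that the matrix $A_I$ with rows $\bar a_i$,
$i\in I$, is invertible, and any $\bar s\in[-K,K]^I$. The equations
$L_i(\bar x,\bar y)=s_i$, $i\in I$, have exactly one rational solution $\bar y$.
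Rounding its coordinates down gives the candidate
\[
  g_{I,\bar s}(\bar x)=
  \bigl\lfloor A_I^{-1}\bigl(\bar s-(t_i(\bar x))_{i\in I}\bigr)\bigr\rfloor .
\]
The list of these candidates is nonempty, since the terms $y_1,\dots,y_m$ give
one choice of $I$. It covers $\varphi$: for the solution $\bar v$ of
Proposition~\ref{prop:small}, let $I$ index $m$ small terms whose vectors
$\bar a_i$ are independent, and let $s_i=L_i(\bar u,\bar v)$. Then
$g_{I,\bar s}(\bar u)=\bar v$.

By Cramer's rule, each coordinate of $g_{I,\bar s}$ is an affine gate followed
by $\fdiv_q$ with $q=|\det A_I|$. A minor of $A_I$ is at most the product of the
$1$-norms of its rows, hence at most $H$, in absolute value. So all constants
have polynomially many bits. Even the Leibniz formula computes these minors
within the time bound. There are at most $2^\ell(2K+1)^m=2^{O(|\varphi|^2)}$
candidates, and Lemma~\ref{lem:select} completes the proof.
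\end{proof}

\paragraph{The lower bound}
Exponential size is already needed for a single input variable.

\begin{theorem}\label{thm:lower}
There are formulas $\mu_n$ of size $O(n)$, with one input, such that every
Skolem circuit for $\mu_n$ has size at least $2^{n+1}-2$.
\end{theorem}

We need one property of circuits. Below, ``eventually'' means ``for all
sufficiently large integers $t$''.

\begin{lemma}\label{lem:affine}
Let $\ckt$ be a circuit with one input, and let $P$ be the product of the
divisors of all its $\fdiv$ gates. On input $Pt$, the value of each gate is
eventually $\alpha t+\beta$ for some integers $\alpha,\beta$.
\end{lemma}

\begin{proof}
Order the gates so that each comes after its arguments. We show by induction
that, in addition, the slope $\alpha$ of a gate is a multiple of the product of
the divisors of all later $\fdiv$ gates. The input has slope $P$. Affine gates
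preserve the claim. An affine function of $t$ eventually has constant sign
(negative, zero or positive), so a $\max$ gate or an $\Eq$ gate eventually
equals one fixed argument or $0$. Finally, the argument $\alpha t+\beta$ of a
$\fdiv_q$ gate has $q\mid\alpha$ by induction, so the gate computes
$(\alpha/q)t+\lfloor\beta/q\rfloor$. The remaining divisors still have a product
that divides $\alpha/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
With input $x$ and outputs $d_0,\dots,d_n,y_0,\dots,y_n$, let $\mu_n$ be the
conjunction of $d_0=1$, of $y_n<x<y_n+d_n$, and of the formulas
\[
  (d_i=2d_{i-1}\wedge y_i=2y_{i-1})\;\vee\;
  (d_i=2d_{i-1}+1\wedge y_i=2y_{i-1}+y_0),\qquad i\in[1,n].
\]
The $n$ disjunctions choose the binary digits of an arbitrary number $d_n$ in
$D=[2^n,2^{n+1}-1]$, and they enforce $y_i=d_iy_0$. So $\mu_n$ says that $x$
lies strictly between two consecutive multiples of $d_n$. Hence an input has no
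solution exactly when every $d\in D$ divides it.

Let $\ckt$ be a Skolem circuit for $\mu_n$, and let $P$ be as in
Lemma~\ref{lem:affine}. Each atom of $\mu_n(Pt,\ckt(Pt))$ is eventually a linear
inequality in $t$, so the truth value of this formula is eventually constant. It
is false whenever $t$ is a common multiple of $D$, so it is eventually false.
Since $\ckt$ is a Skolem circuit, $Pt$ eventually has no solution. Thus, for
large $t$, every $d\in D$ divides both $Pt$ and $P(t+1)$, and so divides $P$.

Put $k=2^n-1$, so that $D=[k+1,2k+1]$. Then
\[
  P\int_0^1\xi^k(1-\xi)^k\,d\xi=\sum_{j=0}^k(-1)^j\binom kj\frac{P}{k+1+j}
\]
is a positive integer. The integrand is at most $4^{-k}$, so $P\ge4^k$. The
divisors of $\ckt$ alone therefore occupy at least $\log_2P\ge2k=2^{n+1}-2$
bits.
\end{proof}

\section{Synthesis for the Semantic Normal Form}\label{sec:nf}

The normal form $\PSyNF$ of~\cite{ABCZ} imposes two conditions, which we recall
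first.

\paragraph{Modulo-tameness}
A subformula is \emph{maximal conjunctive} if its root is a $\wedge$-node with
no $\wedge$-node above it. A formula is \emph{$y$-modulo-tame} if each maximal
conjunctive subformula $\psi$ has a modulus $M$ such that every modulo
constraint of $\psi$ involving $y$ reads $y\equiv r\pmod M$ for some $r$. We
also permit $y\not\equiv r\pmod M$, which can only enlarge the class.

\paragraph{Local quantification}
For $i\in[1,m]$, let $\varphi_i(\bar x,y_1,\dots,y_i)$ be the result of
replacing by $\top$ (that is, $0\ge0$) every atom of $\varphi$ that mentions one
of $y_{i+1},\dots,y_m$. In particular $\varphi_m=\varphi$. Since $\wedge$ and
$\vee$ are monotone, $\exists y_{i+1}\dots y_m\,\varphi$ always implies
$\varphi_i$.

\begin{definition}
The formula $\varphi$ is in $\PSyNF$, for the order $y_1,\dots,y_m$, if it is
$y_i$-modulo-tame for every $i\in[1,m]$, and $\varphi_i$ implies
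$\exists y_{i+1}\dots y_m\,\varphi$ for every $i\in[1,m-1]$.
\end{definition}

\begin{theorem}\label{thm:nf}
A Skolem circuit for a formula in $\PSyNF$ can be constructed in polynomial
time.
\end{theorem}

\paragraph{One output}
We again look at a least solution. Tameness shortens the list of candidates,
because the formula distinguishes only a few residues.

\begin{proposition}\label{prop:one}
For a $y$-modulo-tame formula $\varphi(\bar x,y)$, a covering list of
$O(|\varphi|^2)$ candidates can be constructed in polynomial time.
\end{proposition}

\begin{proof}
The formula $\varphi$ is a disjunction of maximal conjunctive subformulas and
single atoms. It suffices to cover each disjunct $\psi$ and concatenate the
lists.

Suppose first that $\psi$ is a single modulo constraint. The constraint
$ay+t(\bar x)\not\equiv r\pmod M$ is covered by the constants $0$ and $1$: if
both fail, then $M\mid a$ and every value fails. For
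$ay+t(\bar x)\equiv r\pmod M$, use Euclid's algorithm to find $q=\gcd(a,M)$ and
$b$ with $ab\equiv q\pmod M$. A solution exists only if $q\mid r-t(\bar x)$, and
then $b\,\fdiv_q(r-t(\bar x))$ is one.

In all other cases, the modulo constraints on $y$ in $\psi$ compare $y$ with
residues from a set $R$ modulo a single $M$, where $|R|\le|\psi|$. If there are
none, take $M=1$ and $R=\emptyset$. The \emph{thresholds} of $\psi$ are $0$ and
the functions $-t(\bar x)/a$, one for each inequality $ay+t(\bar x)\ge0$ of
$\psi$ with $a\ne0$. For every threshold $c$ we list the candidates
\[
  r+M\Bigl(\Bigl\lfloor\frac{c-r}{M}\Bigr\rfloor+e\Bigr)
  \quad(r\in R,\ |e|\le1)
  \qquad\text{and}\qquad
  \lfloor c\rfloor+e\quad(|e|\le|R|+1),
\]
where $e$ is an integer. There are $O(|\psi|^2)$ of them, and each is a $\fdiv$
gate between two affine gates.

Fix an input that has a solution of $\psi$, and let $v$ be a solution with $|v|$
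least. The value $0$ is on the list, so assume $v\ne0$. Partition $\Z$ into the
classes $r+M\Z$, $r\in R$, and one class containing all other integers. Each
modulo constraint has a constant truth value on each class. Starting from $v$,
move in the direction of $0$, possibly passing it, to the next member $v'$ of
the same class. Note that $|v-v'|\le M$. Some threshold $c$ lies between $v$ and
$v'$, endpoints included. Otherwise $|v'|<|v|$ and all atoms agree at $v$ and
$v'$, contrary to the choice of $v$.

If $v\in r+M\Z$ with $r\in R$, then the integer $(v-r)/M$ is within $1$ of
$(c-r)/M$, so $v$ is a candidate of the first kind. Otherwise the integers
strictly between $v$ and $v'$ have distinct residues, all in $R$. Then
$|v-c|\le|v-v'|\le|R|+1$, so $v$ is a candidate of the second kind.
\end{proof}

\paragraph{Several outputs}
The outputs are now chosen in order, as in~\cite{ABCZ}.

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
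Each $\varphi_i$ is $y_i$-modulo-tame, has size $O(|\varphi|)$, and is
equivalent to $\exists y_{i+1}\dots y_m\,\varphi$. Regard it as a formula with
the single output $y_i$. Proposition~\ref{prop:one} and Lemma~\ref{lem:select}
give a Skolem circuit $f_i(\bar x,y_1,\dots,y_{i-1})$ for it in polynomial time.
Connect one copy of each $f_i$ so that, on input $\bar u$, they compute
$v_i=f_i(\bar u,v_1,\dots,v_{i-1})$.

If $\bar u$ has a solution, then $\exists y_1\,\varphi_1(\bar u,y_1)$ holds, and
hence so does $\varphi_1(\bar u,v_1)$. For $i<m$, the formula $\varphi_i$ is
equivalent to $\exists y_{i+1}\,\varphi_{i+1}$, so
$\varphi_i(\bar u,v_1,\dots,v_i)$ implies
$\varphi_{i+1}(\bar u,v_1,\dots,v_{i+1})$. By induction,
$\varphi(\bar u,\bar v)$ holds.
\end{proof}

\section{Discussion and Conclusion}\label{sec:conclusion}

Both synthesis algorithms rest on the same observation. A least solution cannot
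be moved towards the origin, so it is close to enough boundaries to be recovered
from a short description. The circuit tries every such description. For the
general upper bound, the Boolean structure of the formula matters only in the
final test.

Proposition~\ref{prop:small} also reproves singly exponential elimination of an
existential block~\cite{HKMMZ,CMS}. The formula $\exists\bar y\,\varphi$ holds
exactly when one of the vectors $A_I^{-1}(\bar s-(t_i(\bar x))_{i\in I})$ is
integral and satisfies $\varphi$. Multiplying terms, residues and moduli by
$|\det A_I|$ makes each of these conditions quantifier-free.

We have not revisited the results of~\cite{ABCZ} on recognizing $\PSyNF$,
compiling into it, or its syntactic variant. Nor have we tried to optimize the
exponent: the worst-case circuit size established here lies between
$2^{\Omega(|\varphi|)}$ and $2^{O(|\varphi|^2)}$.

\end{document}
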